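\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\seq}{\operatorname{seq}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Univ}{\operatorname{Univ}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bfV}{\mathbf V}
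\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Universal graphs throughout the interval]{Universal graphs throughout the interval between a strong limit singular and its power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative to a supercompact cardinal, it is consistent that $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+n}$ for any prescribed finite $n\ge2$, and there is a universal graph in every infinite cardinal. For a large strong limit singular $\kappa$ of prescribed cofinality and prescribed power, we obtain universal graphs simultaneously in all cardinals $\lambda\in[\kappa,\cf(2^\kappa))$, regular or singular. In ZFC no other cardinal of $[\kappa,2^\kappa)$ carries a universal graph.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

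\noindent\S0\quad Introduction

\noindent\S1\quad The frame and its limits

[A principle about tables and a filter on $\kappa$ yields universal graphs once $\kappa$ is made singular. Two non-existence results follow.]

\noindent\S2\quad Forcings which fit the frame

[Magidor forcing, and Prikry forcing with collapses.]

\noindent\S3\quad The preparation

[We force the principle for all relevant $\lambda$ at once and deduce the theorems.]

\section{Introduction}

\subsection{Background}

A graph of cardinality $\lambda$ is \emph{universal in $\lambda$} if it contains an induced copy of every graph of cardinality $\lambda$. There is one in $\aleph_0$ \cite{Ra}, and the theory of special models gives one whenever $2^{<\lambda}=\lambda$ \cite{CK}. If $\kappa<\lambda<2^\kappa$, cardinal arithmetic alone need not decide the matter. For regular $\kappa$, adding Cohen sets produces models without universal graphs (see \cite{KS}). In the other direction, Shelah \cite{Sh} forced a universal graph in one given regular $\lambda\in(\kappa,2^\kappa)$, where $\kappa=\kappa^{<\kappa}$; see also Mekler \cite{Me}.

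Suppose now that $\kappa$ is a strong limit singular. Friedman and Thompson \cite{FT} showed that there may be no universal graph in $\kappa^+$. D\v zamonja and Shelah \cite{DS} obtained a jointly universal family of $\kappa^{++}<2^\kappa$ graphs on $\kappa^+$, with $\cf(\kappa)=\omega$. This was extended to uncountable cofinalities in \cite{CDMMS}, to $\aleph_\omega$ in \cite{CDM} and to $\aleph_{\omega_1}$ in \cite{Da}. The closest work to ours is that of Po\'or and Shelah \cite{PS}. Its main theorem asserts the consistency of a single universal graph in one prescribed regular $\lambda\in(\kappa,2^\kappa)$, for a formerly supercompact $\kappa$ with no cardinals collapsed. The case $\kappa=\aleph_\omega$ is left there for future work.

We treat the whole interval at once, singular $\lambda$ included, and we reach $\aleph_\omega$.

\begin{theorem}\label{A}
Assume GCH. Let $\kappa$ be supercompact, let $\theta<\kappa$ be regular and let $\chi$ be a cardinal with $\cf(\chi)>\kappa$. In some extension preserving all cardinals and all cofinalities above $\kappa$:
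\begin{enumerate}[label=(\alph*)]
\item $\kappa$ is a strong limit, $\cf(\kappa)=\theta$ and $2^\kappa=\chi$;
\item for every cardinal $\lambda\in[\kappa,\chi)$, there is a universal graph in $\lambda$ if and only if $\lambda<\cf(\chi)$;
\item if $\chi$ is regular, there is a universal graph in every cardinal $\lambda\ge\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Assume GCH, let there be a supercompact cardinal, and let $2\le n<\omega$. In some forcing extension $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+n}$, and there is a universal graph in every infinite cardinal.
\end{theorem}

The ``only if'' in \ref{A}(b) is a theorem of ZFC (Claim \ref{zfc}), so the range is optimal.

Our proof uses no result of \cite{PS}, for a reason. The argument given there asks for a universal $\kappa$-colouring of pairs together with a normal measure which is $\lambda^+$-directed modulo bounded sets. Claim \ref{obst} shows that these cannot coexist in a model of the kind built there; see Discussion \ref{disc}. So even for $\lambda=\kappa^+$ we need a different intermediate principle.

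Several ideas are borrowed. The division into a preparation and an abstract singularizing step, with small names used as colours, follows \cite{PS}. Anticipating the singularization, and reading off a measure from a master condition, goes back to \cite{DS}. From \cite{Sh} we take a generic target into which all graphs are embedded with almost disjoint ranges, and the need to decide an edge before its image. Conditions with layers of many sizes come from Baumgartner's construction of almost disjoint families \cite{Ba}. Guiding generics, and prescribing the value at $\kappa$ of the image of a generic function, are devices of Woodin (see \cite{Cu,Gi89}).

There are two new ingredients. One is the principle of Definition \ref{tables}, which needs no directedness of the measure. The other is the way circular dependencies between embeddings are avoided. In \cite{Sh} this is done through the ordering of the single regular cardinal $\lambda$. Here the layer of level $\sigma^+$ adds a generic rank function, which does the job for the lower layers and for all $\lambda$ together.

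\subsection{Preliminaries}

In a forcing notion, $p\le q$ means that $q$ is stronger. A \emph{measure} is a normal ultrafilter. We write $\seq(Y)$ for the set of nonempty finite sequences from $Y$. For Easton iterations and the lifting of elementary embeddings see \cite{Cu}.

\begin{fact}[\cite{Ra,CK}]\label{special}
If $\lambda$ is infinite and $2^{<\lambda}=\lambda$, there is a universal graph in $\lambda$.
\end{fact}

\begin{fact}[\cite{La}]\label{laver}
If $\kappa$ is supercompact, there is $\ell:\kappa\to V_\kappa$ with the following property. For every $\Upsilon\ge\kappa$ and $x\in H(\Upsilon^+)$ there is $j:\bfV\to M$ with critical point $\kappa$ such that $j(\kappa)>\Upsilon$, ${}^\Upsilon M\subseteq M$ and $j(\ell)(\kappa)=x$.
\end{fact}

\section{The frame and its limits}

\subsection{From tables to graphs}

In this subsection $\kappa$ is inaccessible, $D$ is a filter on $\kappa$ and $\lambda>\kappa$.

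\begin{definition}\label{tables}
1) A \emph{table} on $Y$ is a function $F:[\kappa]^{\le1}\times\seq(Y)\to\kappa$. It is \emph{$D$-null} if $\{\nu<\kappa:F(\{\nu\},e)=0\}\in D$ for each $e\in\seq(Y)$.

2) $\Univ(D,\lambda)$ says that on a set $Y$ of size $\lambda$ there is a table $H$ such that, for every $D$-null table $F$ on $Y$, there are $B\in D$ and an injection $f:Y\to Y$ with
\[
H(s,f\circ e)=F(s,e)\qquad\text{for all }s\in[B]^{\le1},\ e\in\seq(Y).
\]
\end{definition}

Using a bijection which fixes $0$, we may let tables take values in $V_\kappa$.

\begin{definition}\label{system}
Let $\bbR$ be a forcing notion, $\dot X$ a name for a subset of $\kappa$, and $\dot E$ a name for a function from $V_\kappa^{\bfV}$ to $2$. We call $(\bbR,\dot X,\dot E)$ a \emph{$(D,\lambda)$-system} when the following holds. Given $p\in\bbR$ and names $\dot b_i$ $(i<\lambda)$ for members of $2$, there are $q\ge p$, $\gamma<\kappa$, sets $B_i\in D$ and functions $N_i:\kappa\to V_\kappa$ such that:
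\begin{enumerate}[label=(\alph*)]
\item for each $i$, $q$ forces that $\{\gamma\}\cup(\dot X\setminus B_i)$ has a largest element $\nu$ and that $\dot b_i=\dot E(N_i(\nu))$;
\item for each $B\in D$, some extension of $q$ forces $\dot X\setminus(\gamma+1)\subseteq B$.
\end{enumerate}
\end{definition}

Call $R^*\subseteq\seq(\lambda)$ \emph{universal} if for every $R\subseteq\seq(\lambda)$ there is an injection $f:\lambda\to\lambda$ such that $e\in R\Leftrightarrow f\circ e\in R^*$. In that case the two-element sets both of whose enumerations lie in $R^*$ form a universal graph. In the same way we get a universal $k$-uniform hypergraph for each finite $k$.

\begin{claim}\label{transfer}
If $\Univ(D,\lambda)$ holds and $(\bbR,\dot X,\dot E)$ is a $(D,\lambda)$-system, then $\bbR$ forces that there is a universal $R^*\subseteq\seq(\lambda)$.
\end{claim}

\begin{proof}
Let $H$ be a $V_\kappa$-valued witness on $\lambda$. We define $R^*$ in the extension. Suppose $H(\emptyset,e)$ is a pair $(\gamma,x)$ with $\gamma<\kappa$, and let
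\[
Z_e=\{\nu\in X\setminus(\gamma+1):H(\{\nu\},e)\ne0\}.
\]
Put $e$ in $R^*$ if $Z_e=\emptyset$ and $E(x)=1$. Put it in also if $Z_e$ has a largest element $\nu$ and $H(\{\nu\},e)=(1,y)$ for some $y$ with $E(y)=1$. No other sequence is in $R^*$.

Let $p$ force $\dot R\subseteq\seq(\lambda)$. Apply Definition \ref{system} to the truth values of ``$e\in\dot R$'', obtaining $q,\gamma,B_e,N_e$. In $\bfV$ define a $D$-null table by
\[
F(\emptyset,e)=(\gamma,N_e(\gamma)),\qquad
F(\{\nu\},e)=\begin{cases}0&\text{if }\nu\in B_e,\\(1,N_e(\nu))&\text{otherwise.}\end{cases}
\]
Take $B$ and $f$ for $F$, and $r\ge q$ forcing $\dot X\setminus(\gamma+1)\subseteq B$. Then $r$ forces $Z_{f\circ e}=\dot X\setminus(B_e\cup(\gamma+1))$ for every $e$. By \ref{system}(a), it forces $e\in\dot R\Leftrightarrow f\circ e\in\dot R^*$.
\end{proof}

The next observation will serve below $\aleph_\omega$. Let $\Univ_0(\kappa,\lambda)$ say that there is $H:\seq(\lambda)\to\kappa$ such that every $F:\seq(\lambda)\to\kappa$ has the form $e\mapsto H(f\circ e)$ for some injection $f:\lambda\to\lambda$. Looking only at $s=\emptyset$, we see that $\Univ(D,\lambda)$ implies $\Univ_0(\kappa,\lambda)$.

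\begin{observation}\label{small}
If $\Univ_0(\kappa,\lambda)$ holds, then every $\kappa$-c.c.\ forcing of size $\kappa$ forces that there is a universal graph in $\lambda$.
\end{observation}

\begin{proof}
List the antichains of the forcing as $\langle I_\alpha:\alpha<\kappa\rangle$. Put $e\in R^*$ iff the generic filter meets $I_{H(e)}$. Given $\dot R$, choose $F(e)$ so that $I_{F(e)}$ is maximal among the antichains of conditions forcing $e\in\dot R$. The injection obtained for $F$ embeds $R$ into $R^*$.
\end{proof}

\subsection{Two obstructions}

The first is a simple counting argument, for which we claim no novelty.

\begin{claim}\label{zfc}
If $\kappa\le\lambda<2^\kappa$ are infinite and $\cf(2^\kappa)\le\lambda$, there is no universal graph in $\lambda$.
\end{claim}

\begin{proof}
Fix a graph on $\lambda$. For $g:\kappa\to\lambda$ and $x<\lambda$ let $T(g,x)$ be the set of $\varepsilon<\kappa$ such that $g(\varepsilon)$ is adjacent to $x$. As $\lambda^\kappa=2^\kappa$, we can write ${}^\kappa\lambda=\bigcup\{\mathcal G_\alpha:\alpha<\cf(2^\kappa)\}$ with $|\mathcal G_\alpha|<2^\kappa$. Choose $Y_\alpha\subseteq\kappa$ different from $T(g,x)$ for all $g\in\mathcal G_\alpha$ and $x<\lambda$. Form a graph on $\kappa\cup\{y_\alpha:\alpha<\cf(2^\kappa)\}$ by joining $y_\alpha$ to the members of $Y_\alpha$. It has at most $\lambda$ vertices. If $f$ embedded it and $f\res\kappa\in\mathcal G_\alpha$, then $Y_\alpha=T(f\res\kappa,f(y_\alpha))$, a contradiction.
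\end{proof}

For phenomena related to the second one when $\kappa=\omega$, compare \cite{LMSW,SS}.

\begin{claim}\label{obst}
Let $\kappa$ be regular and $\lambda>\kappa$. Suppose $\bfV$ is a $\kappa^+$-c.c.\ extension of a model $\mathbf W$ of $\lambda^\kappa=\lambda$. Suppose also that in $\bfV$ any $\lambda$ functions from $\kappa$ to $\kappa$ are eventually dominated by one function. Then in $\bfV$ no colouring $H:[\lambda]^2\to\kappa$ embeds all such colourings.
\end{claim}

\begin{proof}
Set $H(x,x)=0$. Choose $w:\kappa\to\kappa$ eventually strictly above each function $\varepsilon\mapsto H(t(\varepsilon),x)$, where $t\in({}^\kappa\lambda)^{\mathbf W}$ and $x<\lambda$. For $\alpha\in[\kappa,\kappa^+)$ fix a bijection $b_\alpha:\kappa\to\alpha$ in $\mathbf W$. Colour the pairs from $\kappa^+\cup\{y_\alpha:\kappa\le\alpha<\kappa^+\}$ so that $\{b_\alpha(\varepsilon),y_\alpha\}$ has colour $w(\varepsilon)$.

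Suppose $f$ embeds this colouring into $H$. By the chain condition, $f\res\kappa^+$ is covered by $\kappa$ functions $\kappa^+\to\lambda$ from $\mathbf W$. Hence one of them, say $g$, agrees with $f$ at $\kappa$ points below some $\alpha<\kappa^+$. Then $t=g\circ b_\alpha$ is in $\mathbf W$, and $H(t(\varepsilon),f(y_\alpha))=w(\varepsilon)$ for unboundedly many $\varepsilon$. This contradicts the choice of $w$.
\end{proof}

\begin{discussion}\label{disc}
If a measure on $\kappa$ is $\lambda^+$-directed modulo bounded sets, then any $\lambda$ clubs have an unbounded pseudo-intersection. This gives the domination assumed in Claim \ref{obst}.

In \S3.2 of \cite{PS} (we refer to the version of January 2022) the preparation starts from $\lambda^{<\lambda}=\lambda$. It is described as a ${<}\kappa^+$-closed forcing followed by $\kappa^+$-c.c.\ forcings. It is asserted to yield both such a measure and a universal $\kappa$-colouring of $[\lambda]^2$. By Claim \ref{obst} these assertions cannot all hold. The consistency result stated in the abstract of \cite{PS} is nevertheless true, since it is a special case of Theorem \ref{A}.
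\end{discussion}

We do not settle the following.

\begin{question}
1) Does $o(\kappa)=\kappa^{++}$ suffice for the case $n=2$ of Theorem \ref{B}?

2) Can $\aleph_{\omega+n}$ in Theorem \ref{B} be replaced by $\aleph_{\alpha+1}$, for any countable $\alpha>\omega$?
\end{question}

\section{Forcings which fit the frame}

In both forcings below, a condition consists of a \emph{stem} $t\in V_\kappa$ and an upper part. The stem lists a nonempty finite set of \emph{points} of the generic set $X\subseteq\kappa$, the largest of which is its \emph{top}. Conditions with the same stem are compatible, so the $\kappa^+$-c.c.\ holds. Cutting a common extension at the top shows more:
\begin{enumerate}
\item[$(\dagger)$] if two compatible conditions have stems $t,t'$ with the same top, then any two conditions with stems $t,t'$ are compatible.
\end{enumerate}
The \emph{Prikry property} says that for every condition and every sentence, some extension with the same points decides the sentence. We let $E(x)=1$ iff $x$ contains the stem of a member of the generic filter.

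\begin{observation}\label{read}
Let $\dot b$ name a member of $2$, and let $W\in V_\kappa$ be a set of stems with a common top. Let $N$ consist of those $t\in W$ for which some condition with stem $t$ forces $\dot b=1$. Then any condition which decides $\dot b$ and has its stem in $W$ forces $\dot b=\dot E(N)$.
\end{observation}

\begin{proof}
If the condition forces $\dot b=1$, its own stem is in $N$. If it forces $\dot b=0$, then by $(\dagger)$ it is incompatible with every condition whose stem is in $N$.
\end{proof}

\subsection{Changing the cofinality}

Let $\theta<\kappa$ be regular. Let $\langle U_k:k<\theta\rangle$ be measures on $\kappa$, increasing in the Mitchell order, and let $D=\bigcap_kU_k$.

A system of measures $U(\nu,i)$ on $\nu$, for $\nu\le\kappa$ and $i<o(\nu)$, is \emph{coherent at $\nu$} if for each $k<o(\nu)$ the function $\nu'\mapsto\langle U(\nu',i):i<o(\nu')\rangle$ represents $\langle U(\nu,i):i<k\rangle$ modulo $U(\nu,k)$. Put $D(\nu)=\bigcap_{i<o(\nu)}U(\nu,i)$, read as $\mathcal P(\nu)$ when $o(\nu)=0$.

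Suppose the system is coherent at $\kappa$ and $B\in D(\kappa)$. Then $\{\nu\in B:B\cap\nu\in D(\nu)\}\in D(\kappa)$. Iterating $\omega$ times and intersecting, we get $B'\subseteq B$ in $D(\kappa)$ such that $B'\cap\nu\in D(\nu)$ for all $\nu\in B'$. We call such a set \emph{reflecting}.

There is a system, coherent everywhere, with $o(\kappa)=\theta$ and $U(\kappa,k)=U_k$. To see this, take disjoint sets $Y_k\in U_k$, and on $Y_k$ use a function representing $\langle U_i:i<k\rangle$ modulo $U_k$. This system is coherent at $\kappa$. By \L o\'s's theorem it is coherent at all members of some set in $D$. Shrink that set to a reflecting one, and put $o(\nu)=0$ outside it.

The Magidor forcing $\bbR$ for this system has conditions
\[
\langle(\nu_0,A_0),\dots,(\nu_k,A_k),(\kappa,A)\rangle .
\]
Here $\nu_0<\dots<\nu_k<\kappa$, $A\in D$, $A_l\in D(\nu_l)$, and $A_l=\emptyset$ if $o(\nu_l)=0$. Each set lies above the preceding point. To extend, one shrinks sets and inserts pairs $(\nu,A')$ with $\{\nu\}\cup A'$ contained in the set of the next old pair. The stem is everything but the last pair. We force above a condition with stem $\langle(\nu_0,\emptyset)\rangle$, where $\nu_0>\theta$.

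\begin{fact}[{\cite{Ma78}, \cite[\S5]{Gi10}}]\label{magfact}
$\bbR$ has the Prikry property and preserves cardinals. It forces that $\kappa$ is a strong limit of cofinality $\theta$.
\end{fact}

\begin{claim}\label{mag}
$(\bbR,\dot X,\dot E)$ is a $(D,\lambda)$-system for every $\lambda$.
\end{claim}

\begin{proof}
Given $p$ and the $\dot b_i$, let $q=p$ and let $\gamma$ be its top. Clause \ref{system}(b) is clear.

Fix $i$. Let $W_i(\nu)$ be the set of stems with top $\nu$ of conditions deciding $\dot b_i$, and define $N_i(\nu)$ from it as in \ref{read}. By taking a diagonal intersection, find a reflecting $B_i\in D$ such that $t^\frown(\kappa,B_i\setminus(\nu+1))$ decides $\dot b_i$ whenever $\nu<\kappa$ and $t\in W_i(\nu)$.

Let $r\ge q$. Let $\nu$ be the largest among $\gamma$ and the points of $r$ outside $B_i$. As $B_i$ is reflecting, we may intersect with $B_i$ the sets of all pairs of $r$ above $\nu$. By the Prikry property, we may shrink the sets in the part of the stem up to $\nu$ so that this part becomes some $t\in W_i(\nu)$. The resulting condition extends both $r$ and $t^\frown(\kappa,B_i\setminus(\nu+1))$. It forces $\nu=\max(\{\gamma\}\cup(\dot X\setminus B_i))$, and by \ref{read} it forces $\dot b_i=\dot E(N_i(\nu))$. This proves \ref{system}(a).
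\end{proof}

\subsection{Down to $\aleph_\omega$}

Fix $2\le n<\omega$ and write $\bbC(\nu,\nu')=\Col(\nu^{+n+1},{<}\nu')$. Let $U$ be a measure on $\kappa$, and let $A_*\in U$ consist of inaccessibles. A \emph{guiding generic} is a filter $K\in\bfV$ which is generic over $\Ult(\bfV,U)$ for the forcing represented by $\nu\mapsto\bbC(\nu,\kappa)$.

The forcing $\bbR_K$ has conditions $(t,C)$, where:
\begin{enumerate}[label=(\alph*)]
\item $t=\langle c_{-1},\nu_0,c_0,\dots,\nu_k,c_k\rangle$, with $\nu_0<\dots<\nu_k$ in $A_*$;
\item $c_{-1}\in\Col(\omega,{<}\nu_0)$ and $c_l\in\bbC(\nu_l,\nu_{l+1})$, where $\nu_{k+1}$ stands for $\kappa$;
\item $C$ is a function whose domain is a subset of $A_*$ in $U$, and $[C]_U\in K$;
\item $t\in V_\nu$ and $C(\nu)\in\bbC(\nu,\kappa)$ for all $\nu\in\dom(C)$.
\end{enumerate}
To extend, one strengthens the $c_l$, appends pairs $\nu,c$ with $\nu\in\dom(C)$ and $c\ge C(\nu)$, and strengthens $C$ pointwise on a subset of its domain. This is Woodin's version of the forcing of \cite{Ma77}.

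\begin{fact}[{see \cite{Gi89}, \cite[\S2]{GS}, and compare \cite[\S3]{CDM}}]\label{colfact}
$\bbR_K$ has the Prikry property. It adds a cofinal sequence $\langle\nu_l:l<\omega\rangle$ in $\kappa$ and generics for the collapses. Every subset of $\nu_l^{+n}$ in the extension lies in the generic extension by
\[
\Col(\omega,{<}\nu_0)\times\prod_{k<l}\bbC(\nu_k,\nu_{k+1}).
\]
The uncountable cardinals left below $\kappa$ are the $\nu_l^{+m}$ for $l<\omega$ and $m\le n+1$. Thus $\kappa$ becomes $\aleph_\omega$.
\end{fact}

\begin{claim}\label{col}
Let $\lambda>\kappa$. If any $\lambda$ members of $K$ have an upper bound in $K$, then $(\bbR_K,\dot X,\dot E)$ is a $(U,\lambda)$-system.
\end{claim}

\begin{proof}
Let $p$ and the $\dot b_i$ be given, and let $\gamma$ be the top of $p$. Whenever some condition with stem $t$ decides $\dot b_i$, fix such a condition $(t,C_{i,t})$. Choose $q\ge p$ with the same stem, whose upper part $C$ satisfies $[C]_U\ge[C_{i,t}]_U$ for all these $i,t$. Clause \ref{system}(b) is clear.

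Fix $i$. Order the stems with top $\nu$ by strengthening their collapsing coordinates. This order is $\kappa$-c.c., and by the Prikry property the stems $t$ for which $C_{i,t}$ is defined are dense in it. Let $W_i(\nu)\in V_\kappa$ be a maximal antichain of such stems, and define $N_i(\nu)$ as in \ref{read}. Let $B_i$ consist of those $\nu'\in\dom(C)$ such that, for all $\nu<\nu'$ and $w\in W_i(\nu)$,
\[
w\in V_{\nu'},\qquad \nu'\in\dom(C_{i,w}),\qquad C(\nu')\ge C_{i,w}(\nu').
\]
By normality and $\kappa$-completeness, $B_i\in U$. For $w\in W_i(\nu)$ the condition $r_w=(w,C\res(B_i\setminus(\nu+1)))$ decides $\dot b_i$.

Let $r\ge q$, and let $\nu$ be the largest among $\gamma$ and the points of $r$ outside $B_i$. The initial part of the stem of $r$ with top $\nu$ is compatible with some $w\in W_i(\nu)$. Replace that part by its coordinatewise union with $w$, and restrict the upper part to $B_i$. The result is a condition, because the next point, if there is one, lies in $B_i$. It extends both $r$ and $r_w$. We conclude as in Claim \ref{mag}.
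\end{proof}

\section{The preparation}

In \S\S\ref{sdef}--\ref{sgen} we assume that $\kappa$ is inaccessible, that $2^\mu=\mu^+$ for all $\mu\ge\kappa$, and that $\chi$ is a cardinal with $\Lambda=\cf(\chi)>\kappa$. Thus $\chi^{<\Lambda}=\chi$ and $\chi^\Lambda=\chi^+$.

At each level $\tau$ the forcing will add a colouring $H^\tau$ and sets $A^\tau_\xi$ $(\xi<\chi)$. On $A^\tau_\xi$ the colouring $H^\tau$ copies a prescribed colouring $F^\tau_\xi$. The lowest level provides the table we want. The higher ones serve to prove the chain conditions.

\subsection{The conditions}\label{sdef}

\begin{definition}
1) The \emph{levels} are $\kappa$ and the cardinals $\mu^+$ for $\kappa\le\mu\le\Lambda$. The letters $\rho,\sigma,\tau$ denote levels, and $[\rho,\sigma]$ denotes an interval of levels. Put $\kappa^-=0$ and $(\mu^+)^-=\mu$. Every level $\tau$ is regular, satisfies $\tau^{<\tau}=\tau$, and has fewer than $\tau$ levels below it.

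2) A \emph{cell} is a pair $c=(s,e)$ with $s\in[\kappa]^{\le1}$ and $e\in\seq(\Lambda\setminus\kappa)$. Its support is the finite set $\supp(c)=s\cup\ran(e)$. It is a \emph{$\tau$-cell} if $\supp(c)\not\subseteq\tau^-$.

3) Fix $\pi:\Lambda\setminus\kappa\to\Lambda\setminus\kappa$ such that, for each cardinal $\mu\in[\kappa,\Lambda)$ and each $i\in[\mu,\mu^+)$, the fibre $\pi^{-1}\{i\}$ is a subset of $[\mu,\mu^+)$ of size $\mu^+$. For $c=(s,e)$ let $\pi c=(s,\pi\circ e)$.
\end{definition}

\begin{definition}\label{layer}
1) A \emph{$\tau$-layer} is a quadruple $(a,v,A,h)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $a\in[\chi]^{<\tau}$ and $\tau^-\subseteq v\in[\Lambda]^{<\tau}$;
\item $A=\langle A(\eta):\eta\in a\rangle$, where $\tau^-\subseteq A(\eta)\subseteq v$;
\item $h$ is a function into $\tau$, defined on some of the $\tau$-cells supported in $v$.
\end{enumerate}
The members of $a$ are its \emph{indices}, and those of $v$ are its \emph{vertices}.

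2) We let $(a,v,A,h)\le(a',v',A',h')$ when:
\begin{enumerate}[label=(\alph*),start=4]
\item $a\subseteq a'$, $v\subseteq v'$, $h\subseteq h'$, and $A'(\eta)\cap v=A(\eta)$ for $\eta\in a$;
\item if $\tau>\kappa$, then $A'(\eta)\cap A'(\zeta)\subseteq v$ for distinct $\eta,\zeta\in a$.
\end{enumerate}

3) An \emph{array} $p$ on an interval of levels assigns to each $\tau$ in it a $\tau$-layer $(a^p_\tau,v^p_\tau,A^p_\tau,h^p_\tau)$. We require $a^p_\tau\subseteq a^p_{\tau'}$ and $A^p_\tau(\eta)\subseteq A^p_{\tau'}(\eta)$ whenever $\tau<\tau'$ and $\eta\in a^p_\tau$. Arrays are ordered levelwise.

4) By $p^{\ge\tau}$ and $p^{\le\tau}$ we mean the restrictions to the indicated levels. We get $p\res\eta$ by deleting all indices $\ge\eta$. Unions of arrays are taken in each component, a missing component counting as empty.

5) A \emph{demand} of $p$ is a triple $(\tau,\eta,c)$ such that $\eta\in a^p_\tau$ and $c$ is a $\tau$-cell supported in $A^p_\tau(\eta)$. There are fewer than $\tau$ demands of level $\tau$.
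\end{definition}

By recursion on $\xi\le\chi$ we define forcing notions $\bbP^\rho_\xi$ for all levels $\rho$. For $\xi<\chi$ we also define $\bbP^\rho_\xi$-names $\dot F^\rho_\xi$ for functions from the set of all cells into $\rho$. The names are specified in \S\ref{scut}. What we prove before that holds for any choice of them.

\begin{definition}\label{P}
$\bbP^\rho_\xi$ consists of the arrays $p$ on $[\rho,\Lambda^+]$, with indices below $\xi$, such that for each demand $(\tau,\eta,c)$ of $p$ we have $c\in\dom(h^p_\tau)$, $p^{\ge\tau}\res\eta\in\bbP^\tau_\eta$, and
\[
p^{\ge\tau}\res\eta\Vdash\dot F^\tau_\eta(\pi c)=h^p_\tau(c).
\]
The final forcing is $\bbP=\bbP^\kappa_\chi$.
\end{definition}

\begin{claim}\label{basic}
1) Let $p$ be an array on $[\rho,\Lambda^+]$ with indices below $\xi$. Suppose that for each demand $(\tau,\eta,c)$ of $p$, the value $h^p_\tau(c)$ is defined and some $w\le p^{\ge\tau}$ in $\bbP^\tau_\eta$ forces $\dot F^\tau_\eta(\pi c)=h^p_\tau(c)$. Then $p\in\bbP^\rho_\xi$.

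2) Suppose a directed subset of $\bbP^\rho_\xi$ has fewer than $\tau$ distinct $\tau$-layers, for each $\tau$. Then its union is an upper bound in $\bbP^\rho_\xi$. In particular $\bbP^\rho_\xi$ is ${<}\rho$-directed closed.

3) Let $p\in\bbP^\rho_\xi$, $\tau\ge\rho$ and $\eta\le\xi$. Then $p^{\ge\tau}\res\eta\in\bbP^\tau_\eta$. If $q\in\bbP^\tau_\eta$ extends it, then $p\le p\cup q\in\bbP^\rho_\xi$ and $(p\cup q)^{\ge\tau}\res\eta=q$. Hence $p\mapsto p^{\ge\tau}\res\eta$ is a projection.

4) $\bbP$ has the $\Lambda^{++}$-c.c., and $|\bbP|\le\chi^+$.
\end{claim}

\begin{proof}
Part 1) follows by induction on $\xi$, since the hypothesis passes to each $p^{\ge\tau}\res\eta$. In 2) and 3) the order relations are immediate from \ref{layer}. Every demand of the union is a demand of one of the pieces, so 1) applies.

For 4), take $\Lambda^{++}$ conditions. Since $2^\Lambda=\Lambda^+$, the $\Delta$-system lemma gives two which have the same $v_\tau$ and $h_\tau$ for all $\tau$, and which treat their common indices identically at every level. Their union is a common extension, by 1). Finally, $|\bbP|\le\chi^\Lambda$.
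\end{proof}

We can always add an index $\eta$ to all layers which lack it, with $A_\tau(\eta)=\tau^-$. We can also enlarge $v_\tau$, and give $h_\tau$ any value where it is undefined. None of this creates demands. So a generic filter for $\bbP^\rho_\xi$ yields, for $\tau\ge\rho$ and $\eta<\xi$, sets $A^\tau_\eta=\bigcup_pA^p_\tau(\eta)$ and a function $H^\tau=\bigcup_ph^p_\tau$ defined on all $\tau$-cells. They satisfy
\begin{gather}
H^\tau(c)=F^\tau_\eta(\pi c)\quad\text{for every $\tau$-cell $c$ supported in }A^\tau_\eta,\label{copy}\\
|A^\tau_\eta\cap A^\tau_\zeta|<\tau\quad\text{if $\tau>\kappa$ and $\eta\ne\zeta$}.\label{ad}
\end{gather}

\subsection{The choice of the names and the chain conditions}\label{scut}

Fix $\xi\le\chi$ and a level $\sigma\le\Lambda$. Let $G^+$ be generic for $\bbP^{\sigma^+}_\xi$, and work in $\bfV[G^+]$. This model has no new $\sigma$-sequences from $\bfV$, and any $\sigma$ members of $G^+$ have an upper bound in $G^+$. Write $H^+$ and $A^+_\eta$ for $H^{\sigma^+}$ and $A^{\sigma^+}_\eta$. For $\rho\le\sigma$ and $\eta\le\xi$ let
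\[
\bbQ^\rho_\eta=\{p^{\le\sigma}:p\in\bbP^\rho_\eta,\ p^{\ge\sigma^+}\in G^+\}.
\]
This depends only on $G^+\cap\bbP^{\sigma^+}_\eta$. By \ref{basic}(3), $\bbP^\rho_\eta$ embeds densely into $\bbP^{\sigma^+}_\eta*\dot\bbQ^\rho_\eta$. We say that $w\in\bbQ^\tau_\eta$ forces a value of $\dot F^\tau_\eta(c)$ when $w\cup r$ is a condition forcing it, for some $r\in G^+\cap\bbP^{\sigma^+}_\eta$.

An array $t$ on $[\rho,\sigma]$ is \emph{guided} if its indices are below $\xi$ and $A^t_\sigma(\eta)\subseteq A^+_\eta$ for all $\eta\in a^t_\sigma$. From \ref{basic}(1) and the directedness of $G^+$ we get:
\begin{enumerate}
\item[$(*)$] $t\in\bbQ^\rho_\xi$ iff $t$ is guided and, for each demand $(\tau,\eta,c)$ of $t$, the value $h^t_\tau(c)$ is defined and some $w\le t^{\ge\tau}$ in $\bbQ^\tau_\eta$ forces $\dot F^\tau_\eta(\pi c)=h^t_\tau(c)$.
\end{enumerate}

An array \emph{lives in} $u\subseteq\chi$ if all its indices and vertices belong to $u$. For $J,u\subseteq\chi$, let $t\res(J,u)$ be the result of keeping only the indices in $J$, the vertices in $u$, and the cells supported in $u$.

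At each stage $\eta$, and for each $\sigma$, the recursion also selects $\bbP^{\sigma^+}_\eta$-names for certain maximal antichains $I(\tau,\eta,c)\subseteq\bbQ^\tau_\eta$, where $\tau\le\sigma$ and $c$ is a cell. Their members decide $\dot F^\tau_\eta(c)$. The next definition uses only the antichains selected before stage $\xi$.

\begin{definition}\label{pre}
Let $t$ be a guided array on $[\rho,\sigma]$, and let $(\tau,\eta,c)$ be a demand of $t$.
\begin{enumerate}[label=\arabic*)]
\item The demand is \emph{settled} if $h^t_\tau(c)$ is defined and some $w\le t^{\ge\tau}$ in $I(\tau,\eta,\pi c)$ forces $\dot F^\tau_\eta(\pi c)=h^t_\tau(c)$.
\item It is \emph{open} if $\supp(c)\not\subseteq\sigma$, the value $h^t_\tau(c)$ is undefined, and $t$ has no demand $(\tau,\zeta,c)$ with $\zeta\ne\eta$.
\item If $\supp(c)\not\subseteq\sigma$, the \emph{rank} of the demand is $H^+(c)$.
\item We call $t$ \emph{settled} if all its demands are settled. Then $t\in\bbQ^\rho_\xi$ by $(*)$. We call $t$ a \emph{precondition} if each of its demands is settled or open.
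\item A set $u$ with $\sigma\subseteq u\in[\chi]^\sigma$ is \emph{$\xi$-closed} when:
\begin{enumerate}[label=(\alph*)]
\item $A^+_\eta\cap A^+_\zeta\subseteq u$ for distinct $\eta,\zeta\in u\cap\xi$;
\item the members of $I(\tau,\eta,\pi c)$ live in $u$ whenever $\tau\le\sigma$, $\eta\in u\cap\xi$ and $\supp(c)\subseteq u$;
\item for $\tau\le\sigma$, any two compatible members of $\bbQ^\tau_\xi$ living in $u$ have a settled common extension in $\bbQ^\tau_\xi$ living in $u$.
\end{enumerate}
\end{enumerate}
\end{definition}

A settled demand stays settled in guided extensions. The requirement on stage $\eta$ of the recursion is as follows.
\begin{enumerate}
\item[$\boxplus_\eta$] For every level $\sigma\le\Lambda$, it is forced by $\bbP^{\sigma^+}_\eta$ that for each cell $c$ there is an $\eta$-closed set $u(\eta,c)$ such that:
\begin{enumerate}[label=(\roman*)]
\item the members of $I(\tau,\eta,c)$ live in $u(\eta,c)$, for all $\tau\le\sigma$;
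\item $H^+(c')<F^{\sigma^+}_\eta(c)$ for each $\sigma^+$-cell $c'$ supported in $u(\eta,c)$.
\end{enumerate}
\end{enumerate}
We assume $\boxplus_\eta$ for all $\eta<\xi$. We first prove that $\bbQ^\rho_\xi$ has the $\sigma^+$-c.c., and then carry out stage $\xi$.

\begin{observation}\label{exhaust}
Let $\mathcal K$ be either $\bbQ^\rho_\xi$ or the set of preconditions on $[\rho,\sigma]$. Let $S$ be a set of triples. Suppose that any demand $(\tau,\eta,c)\in S$ of any $t\in\mathcal K$ can be settled by an extension in $\mathcal K$ which keeps the layers below $\tau$. Then every $t\in\mathcal K$ has an extension in $\mathcal K$ all of whose demands from $S$ are settled.
\end{observation}

\begin{proof}
Treat the levels in increasing order. At level $\tau$, settle one by one the current demands of that level from $S$, and repeat this $\omega$ times. Take unions at limits. Later steps do not change the $\tau$-layer, so they create no demands of level $\tau$. That layer therefore changes fewer than $\tau$ times, and all the unions are arrays.

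A demand of a union is a demand of all sufficiently late terms. So if $\mathcal K=\bbQ^\rho_\xi$, the unions are in $\mathcal K$ by $(*)$. For preconditions, such a demand is either settled in some term, or open in all late terms and hence open in the union.
\end{proof}

\begin{claim}\label{dense}
Every $t\in\bbQ^\rho_\xi$ has a settled extension. If $\xi=\zeta+1$, it can be chosen without changing the sets $A_\tau(\zeta)$.
\end{claim}

\begin{proof}
Given a demand $(\tau,\eta,c)$, extend $t^{\ge\tau}\res\eta$ to some $q\in\bbQ^\tau_\eta$ above a member of $I(\tau,\eta,\pi c)$. That member must force the value $h^t_\tau(c)$, since $t^{\ge\tau}\res\eta$ does. So the demand is settled in $t\cup q\in\bbQ^\rho_\xi$. This step does not affect the sets attached to indices $\ge\eta$. Now apply \ref{exhaust}.
\end{proof}

\begin{claim}\label{amalg}
Let $t$ be a precondition and let $q$ be settled, both on $[\rho,\sigma]$. Let $J\subseteq\chi$ and $\sigma\subseteq u\subseteq\chi$. Assume:
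\begin{enumerate}[label=(\alph*)]
\item the indices of $q$ lie in $J$, its vertices lie in $u$, and $t\res(J,u)\le q$;
\item $A^t_\sigma(\eta)\cap A^t_\sigma(\zeta)\subseteq u$ for distinct $\eta,\zeta\in J\cap a^t_\sigma$;
\item no open demand of $t$ is supported in $u$.
\end{enumerate}
Then $t\cup q$ is a precondition extending $t$ and $q$, and the open demands of $t$ remain open in it.
\end{claim}

\begin{proof}
Guidedness and the inclusions between levels pass to the union. Fix a level $\tau$, omit it from the notation, and let $(a',v',A',h')$ be the union of the two layers. By (a), $h'$ is a function and
\begin{equation}\label{trace}
A'(\eta)\cap v^t=A^t(\eta)\ \text{ for }\eta\in a^t,\qquad
A'(\eta)\cap u=A^q(\eta)\ \text{ for }\eta\in a^q.
\end{equation}
By (b) we also have
\begin{equation}\label{meet}
A'(\eta)\cap A'(\zeta)\subseteq u\quad\text{for distinct }\eta,\zeta\in a^q.
\end{equation}
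These equations show that the union extends the layer of $q$, and they give \ref{layer}(d) for the layer of $t$. To check \ref{layer}(e) for $t$, let $\tau>\kappa$ and let $\eta\ne\zeta$ be in $a^t$. A vertex of $A'(\eta)\cap A'(\zeta)$ outside $v^t$ would lie in $A^q(\eta)\cap A^q(\zeta)$. This is impossible, since $t\res(J,u)\le q$.

Now let $(\tau,\eta,c)$ be a demand of the union.

\emph{Case 1: $\supp(c)\subseteq u$.} If $\eta\in a^q$, it is a demand of $q$ by \eqref{trace}, so it is settled. Otherwise it is a demand of $t$, and it is settled by (c).

\emph{Case 2: $\supp(c)\not\subseteq u$ and $\supp(c)\subseteq v^t$.} Any index demanding $c$ belongs to $a^t$, and by \eqref{trace} it already demands $c$ in $t$. Also $c\notin\dom(h^q)$. So the demand is settled or open just as it was in $t$. All open demands of $t$ fall under this case.

\emph{Case 3: $\supp(c)\not\subseteq u$ and $\supp(c)\not\subseteq v^t$.} Then $h'(c)$ is undefined and $\supp(c)\not\subseteq\sigma$. Any index demanding $c$ belongs to $a^q$, and by \eqref{meet} there is only one. So the demand is open.
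\end{proof}

The following claim is the heart of the construction.

\begin{claim}\label{main}
Every precondition has a settled extension.
\end{claim}

\begin{proof}
By \ref{exhaust}, it is enough to prove the following by induction on $\alpha<\sigma^+$.
\begin{enumerate}
\item[$\oplus_\alpha$] Let $\rho\le\sigma$, let $t$ be a precondition on $[\rho,\sigma]$, and let $(\tau,\eta,c)$ be an open demand of $t$ of rank $\alpha$. Then it is settled in some precondition $t'\ge t$ with the same layers below $\tau$.
\end{enumerate}
We may assume $\rho=\tau$. Indeed, the lower layers can be put back afterwards, and their demands remain settled or open as before.

By the induction hypothesis and \ref{exhaust}, we may extend $t$ so that all its demands of rank below $\alpha$ are settled. If the given demand is now settled we are done, so assume it is still open. Let $u=u(\eta,\pi c)$ and $J=u\cap\eta$.

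Since $t$ is guided, $c$ is a $\sigma^+$-cell supported in $A^+_\eta$. By \eqref{copy} and $\boxplus_\eta$,
\[
H^+(c')<F^{\sigma^+}_\eta(\pi c)=H^+(c)=\alpha
\]
for every $\sigma^+$-cell $c'$ supported in $u$. Hence no open demand of $t$ is supported in $u$.

Consider $t_0=t\res(J,u)$. Each of its demands is settled in $t$. By \ref{pre}(5)(b) the witness lives in $u$, and its indices are below $\eta$, so it is also a witness for $t_0$. Thus $t_0\in\bbQ^\tau_\eta$.

Choose $w\in I(\tau,\eta,\pi c)$ compatible with $t_0$. It lives in $u$ by $\boxplus_\eta$. By \ref{pre}(5)(c) there is a settled $q\in\bbQ^\tau_\eta$ which lives in $u$ and extends $w$ and $t_0$. Now Claim \ref{amalg} applies; its clause (b) follows from \ref{pre}(5)(a) and guidedness. So $t\cup q$ is a precondition above $t$ and $w$, in which $(\tau,\eta,c)$ is still open.

Define $h_\tau(c)$ to be the value which $w$ forces for $\dot F^\tau_\eta(\pi c)$. This settles the demand. No other demand of level $\tau$ concerns $c$, so the result is a precondition.
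\end{proof}

\begin{claim}\label{cc}
For each $\rho\le\sigma$, the forcing $\bbQ^\rho_\xi$ has the $\sigma^+$-c.c.\ in $\bfV[G^+]$.
\end{claim}

\begin{proof}
Take $\sigma^+$ conditions, which by \ref{dense} we may assume settled. Let $d_t\in[\chi]^{<\sigma}$ be the set of all indices and vertices of $t$. As $\sigma^{<\sigma}=\sigma$, we may assume that the $d_t$ form a $\Delta$-system with root $d$. By \eqref{ad} the set
\[
z=\sigma\cup\bigcup\{A^+_\eta\cap A^+_\zeta:\eta,\zeta\in d\cap\xi,\ \eta\ne\zeta\}
\]
has size $\sigma$. So we may assume $d_t\cap z\subseteq d$ for all our conditions. There are at most $\sigma$ possibilities for $t\res(d,d)$. Pick two of the conditions, $t$ and $q$, for which it is the same.

Put $J=d_q$ and $u=d_q\cup\sigma$. In either condition, the sets attached to two distinct indices from $d$ meet inside $d$. This gives \ref{amalg}(b), and it also gives $t\res(J,u)=q\res(d,d)\le q$. Clause \ref{amalg}(c) is vacuous. So $t\cup q$ is a precondition above $t$ and $q$. By \ref{main} they are compatible.
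\end{proof}

\emph{Stage $\xi<\chi$ of the recursion.} Consider the sets of fewer than $\Lambda$ triples $(w,c,\gamma)$, where $w$ is an array on $[\kappa,\sigma]$ for some level $\sigma<\Lambda$, $c$ is a cell, and $\gamma<\kappa$. There are $\chi$ such sets. Fix in advance a list $\langle Z_\xi:\xi<\chi\rangle$ in which each of them occurs unboundedly often.

Say that an array $w$ on $[\kappa,\sigma]$ \emph{occurs} in a filter if $w=p^{\le\sigma}$ for some $p$ in the filter. Let $\dot F^\kappa_\xi(c)$ name the least $\gamma$ such that $(w,c,\gamma)\in Z_\xi$ for some $w$ occurring in the $\bbP^\kappa_\xi$-generic filter, or $0$ if there is no such $\gamma$. If $\tau$ is the successor of a limit cardinal above $\kappa$, let $\dot F^\tau_\xi$ name the zero function.

The remaining levels have the form $\sigma^+$ for a level $\sigma\le\Lambda$. We treat them by recursion on $\sigma$, so the names $\dot F^\tau_\xi$ for $\tau\le\sigma$ are known. Work in $\bfV[G^+]$. For $\tau\le\sigma$ and each cell $c$, choose a maximal antichain $I(\tau,\xi,c)$ of $\bbQ^\tau_\xi$ whose members decide $\dot F^\tau_\xi(c)$. By \ref{cc} it has size at most $\sigma$, as do the antichains of the earlier stages.

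At most $\sigma$ arrays on levels $\le\sigma$ live in a given set of size $\sigma$, and each has fewer than $\sigma$ indices and vertices. Using \eqref{ad} and \ref{dense}, a closure process of length $\sigma$ therefore gives a $\xi$-closed set $u(\xi,c)$ satisfying $\boxplus_\xi$(i). Put
\[
F^{\sigma^+}_\xi(c)=\sup\{H^+(c')+1:c'\text{ is a $\sigma^+$-cell supported in }u(\xi,c)\}<\sigma^+.
\]
Fix $\bbP^{\sigma^+}_\xi$-names for all these objects. Then $\boxplus_\xi$ holds. This completes the definition of $\bbP$, and Claims \ref{dense}--\ref{cc} hold for all $\xi\le\chi$.

\subsection{The generic extension}\label{sgen}

Let $G\subseteq\bbP$ be generic. Write $G_\xi=G\cap\bbP^\kappa_\xi$, $F_\xi=F^\kappa_\xi$, $A_\xi=A^\kappa_\xi$ and $B_\xi=A_\xi\cap\kappa$. Both $H^\kappa$ and $F_\xi$ are tables on $\Lambda\setminus\kappa$.

\begin{claim}\label{add}
1) For each $\xi<\chi$, the set $A_\xi$ meets every fibre of $\pi$.

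2) Let $p\in\bbP^\kappa_{\xi+1}$ with $\xi\in a^p_\kappa$, and let $Y\subseteq\kappa$ be unbounded, $Y\in\bfV$. There are $\nu\in Y$ above $v^p_\kappa\cap\kappa$ and $q\ge p$ in $\bbP^\kappa_{\xi+1}$ forcing that $\nu=\min(\dot B_\xi\setminus A^p_\kappa(\xi))$, and that $\nu\notin\dot B_\eta$ for all other $\eta\in a^p_\kappa$.
\end{claim}

\begin{proof}
1) Let $i\in[\mu,\mu^+)$, and let $p\in\bbP$ with $\xi\in a^p_\kappa$. Go through the levels $\tau\le\mu^+$ in increasing order. At level $\tau$, extend $p^{\ge\tau}\res\xi$ to decide $\dot F^\tau_\xi$ on all cells supported in
\[
(A^p_\tau(\xi)\cap\kappa)\cup\pi[A^p_\tau(\xi)\setminus\kappa]\cup\{i\}.
\]
There are fewer than $\tau$ such cells. By \ref{basic}(2),(3) we obtain $p'\ge p$ making all these decisions, with the sets $A_\tau(\xi)$ unchanged.

The layers of $p'$ of level at most $\mu^+$ have at most $\mu$ vertices in all. Choose $x\in\pi^{-1}\{i\}$ which is not one of them. For each $\tau\le\mu^+$ add $x$ to $v_\tau$ and to $A_\tau(\xi)$. At higher levels $x\in\tau^-\subseteq A_\tau(\xi)$ already. Each new demand has the form $(\tau,\xi,c)$ with $x\in\supp(c)$. So $h_\tau(c)$ is undefined, while $\dot F^\tau_\xi(\pi c)$ has been decided. Giving $h_\tau(c)$ that value produces a condition above $p'$.

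2) Take $\sigma=\kappa$ and a generic $G^+\subseteq\bbP^{\kappa^+}_{\xi+1}$ containing $p^{\ge\kappa^+}$. By \ref{dense}, extend $p^{\le\kappa}$ to a settled $t$ with the same $A_\kappa(\xi)$. Choose $\nu\in Y$ above $v^t_\kappa\cap\kappa$. Add all ordinals $\le\nu$ to $v_\kappa$, and add $\nu$ to $A_\kappa(\xi)$. The result is guided, since $\kappa\subseteq A^+_\xi$, and all its new demands are open. By \ref{main} it extends to a member of $\bbQ^\kappa_{\xi+1}$. Adjoining a sufficiently strong member of $G^+$ gives $q$.
\end{proof}

\begin{claim}\label{codes}
Let $\kappa\le\delta\le\Lambda$ be a cardinal, and let $g:\delta\to\mathrm{Ord}$ be in $\bfV[G]$. There is $\langle W_i:i<\delta\rangle\in\bfV$ such that:
\begin{enumerate}[label=(\alph*)]
\item $W_i$ is a set of at most $\delta$ pairs $(w,\gamma)$, with $w$ an array on $[\kappa,\sigma]$ for some level $\sigma\le\delta$;
\item $g(i)=\gamma$ iff $(w,\gamma)\in W_i$ for some $w$ occurring in $G$.
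\end{enumerate}
\end{claim}

\begin{proof}
For $i<\delta$ consider the level $\sigma_i=\min(\delta,(\kappa+|i|)^+)$. Above any given condition we build an increasing sequence of length $\delta$, taking unions at limits.

At step $i$, factor $\bbP$ at $\sigma_i$. By \ref{cc}, the lower factor has a maximal antichain of size at most $\sigma_i$ deciding $\dot g(i)$. The upper factor adds no $\sigma_i$-sequences. So by extending only the layers above $\sigma_i$, we can decide such an antichain together with the values forced. This gives $W_i$.

For every level $\tau$ we have $|\{i<\delta:\sigma_i<\tau\}|<\tau$. So by \ref{basic}(2) all the unions are conditions, including the final one, which forces (b).
\end{proof}

\begin{conclusion}\label{arith}
1) $\bbP$ is ${<}\kappa$-directed closed and preserves cofinalities.

2) In $\bfV[G]$ we have $2^\delta=\chi$ for $\kappa\le\delta<\Lambda$. If $\chi$ is regular, then $2^\delta=\delta^+$ for all $\delta\ge\chi$.

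3) Every function from $\kappa$ to $V_\kappa$ in $\bfV[G]$ belongs to $\bfV[G_\xi]$ for some $\xi<\chi$.

4) Let $\kappa<\lambda<\Lambda$ and let $F\in\bfV[G]$ be a table on $\lambda\setminus\kappa$. Then for some $\xi<\chi$, $F_\xi$ is the extension of $F$ by zeros.
\end{conclusion}

\begin{proof}
1) Suppose a regular cardinal acquires a smaller cofinality $\delta$. Closure excludes $\delta<\kappa$, Claim \ref{codes} excludes $\kappa\le\delta\le\Lambda$, and the $\Lambda^{++}$-c.c.\ excludes $\delta>\Lambda$.

2) The sets $B_\xi$ are distinct by \ref{add}(2), so $2^\kappa\ge\chi$. Counting the sequences in \ref{codes} gives $2^\delta\le(\chi^\delta)^{\bfV}$ for $\kappa\le\delta\le\Lambda$. For $\delta\ge\chi^+$, count nice names using $|\bbP|\le\chi^+$.

3), 4) Apply \ref{codes} with $\delta=\kappa$ or $\delta=\lambda$. Fewer than $\Lambda=\cf(\chi)$ indices appear in the $W_i$. For $\xi$ above all of them, an array from the $W_i$ occurs in $G$ iff it occurs in $G_\xi$. This proves 3). For 4), choose such a $\xi$ for which $Z_\xi$ is the resulting description of $F$.
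\end{proof}

\begin{definition}
In $\bfV[G]$, a measure $U$ on $\kappa$ is \emph{good} if $B_\xi\in U$ whenever $F_\xi$ is $U$-null.
\end{definition}

\begin{claim}\label{univ}
In $\bfV[G]$, let $D$ be the intersection of a nonempty family of good measures. Then $\Univ(D,\lambda)$ holds for every cardinal $\lambda\in(\kappa,\Lambda)$.
\end{claim}

\begin{proof}
We use the restriction of $H^\kappa$ to $Y=\lambda\setminus\kappa$. Given a $D$-null table $F$ on $Y$, take $\xi$ as in \ref{arith}(4). Then $F_\xi$ is null for each measure in the family, so $B_\xi\in D$. By \ref{add}(1), choose $f(i)\in A_\xi\cap\pi^{-1}\{i\}$ for $i\in Y$. Then $f$ is an injection, and it maps into $Y$ because $|f(i)|=|i|$. For $s\in[B_\xi]^{\le1}$ and $e\in\seq(Y)$, equation \eqref{copy} gives $H^\kappa(s,f\circ e)=F_\xi(s,\pi\circ f\circ e)=F(s,e)$.
\end{proof}

\subsection{Finding good measures}\label{smeas}

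Let $\bfV_0$ satisfy GCH, let $\kappa$ be supercompact there, and let $\ell$ be as in Fact \ref{laver}. Let $\mathbb S$ be the following Easton support iteration of length $\kappa$. Suppose that $\alpha$ is inaccessible, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)$ is a triple whose first entry names a ${<}\alpha$-directed closed forcing preserving cofinalities. Then we use that forcing at stage $\alpha$. All other stages are trivial.

Let $\bfV=\bfV_0[g]$, where $g\subseteq\mathbb S$ is generic. By the usual factoring argument, cofinalities are preserved and $\kappa$ stays inaccessible. As $|\mathbb S|=\kappa$, GCH holds from $\kappa$ on. Given $\chi$ with $\cf(\chi)>\kappa$, define $\bbP$ in $\bfV$ and let $G$ be generic for it.

\begin{claim}\label{good}
The following hold in $\bfV[G]$.

1) For every $\mathcal X\subseteq\mathcal P(\kappa)$ there is a good measure $U$ with $\mathcal X\in\Ult(\bfV[G],U)$.

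2) If $\chi=\kappa^{+n}$ with $2\le n<\omega$, there are a good measure $U$ and a guiding generic for it which is generated by an increasing sequence of length $\chi$.
\end{claim}

\begin{proof}
Fix a sufficiently large regular $\Upsilon>\chi^{++}$. Take $j:\bfV_0\to M$ as in Fact \ref{laver}, with $j(\ell)(\kappa)=(\dot\bbP,\dot{\mathcal X},\Upsilon)$. Then $j(\mathbb S)=\mathbb S*\dot\bbP*\dot{\mathbb T}$, where $\mathbb T$ is ${\le}\Upsilon$-closed in $\bfV[G]$. Let $g'\subseteq\mathbb T$ be generic over $\bfV[G]$, and lift $j$ to
\[
j:\bfV\to N=M[g*G*g'].
\]
We work in $\bfV[G][g']$, where $N$ is closed under $\Upsilon$-sequences. Let $\langle\bbP'_\zeta:\zeta\le j(\chi)\rangle=j(\langle\bbP^\kappa_\xi:\xi\le\chi\rangle)$. The results of the preceding subsections apply to these forcings in $N$.

By directed closure, $m=\bigcup j[G]$ is a condition in $j(\bbP)$. The lowest layers of members of $G$ have size less than $\kappa$, so $j$ acts on them pointwise. Hence the lowest layer of $m$ has vertex set $j[\Lambda]$, which omits $\kappa$, and it attaches the set $j[A_\xi]$ to the index $j(\xi)$.

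We build an increasing sequence $\langle q_\xi:\xi\le\chi\rangle$ with $m\res j(\xi)\le q_\xi\in\bbP'_{j(\xi)}$.

\emph{The first step.} Obtain $q_0$ from $m\res0$ by changing the lowest layer: add the vertex $\kappa$, and set
\begin{equation}\label{zero}
h(\{\kappa\},j(e))=0\qquad\text{for all }e\in\seq(\Lambda\setminus\kappa).
\end{equation}
There are no indices and hence no demands, so this is a condition.

\emph{Limit steps.} The union of the earlier conditions extends $m\res\sup j[\xi]$. By \ref{basic}(3) we may let $q_\xi$ be its union with $m\res j(\xi)$.

\emph{Successor steps.} Extend $q_\xi$ to $q'\in\bbP'_{j(\xi)}$ deciding $j(\dot F_\xi)(\{\kappa\},j(e))$ for all $e\in\seq(\Lambda\setminus\kappa)$. Form the condition $q'\cup(m\res j(\xi+1))$. If some decided value is nonzero, let this be $q_{\xi+1}$.

If all the values are $0$, obtain $q_{\xi+1}$ by also adding $\kappa$ to the set attached to $j(\xi)$ in the lowest layer. At every higher level $\tau$ we have $\kappa\in\tau^-$, so this is still an array. Its new demands concern cells $(\{\kappa\},j(e))$. They are met by \eqref{zero} and the choice of $q'$, because $j(\pi)\circ j(e)=j(\pi\circ e)$. The new condition extends $q'$, which does not have the index $j(\xi)$. It extends $m\res j(\xi+1)$, because $\kappa\notin j[\Lambda]$ and clause \ref{layer}(e) does not apply to the lowest level.

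Now force with $j(\bbP)$ above $q_\chi\ge m$, getting $G'$, and lift $j$ to $j:\bfV[G]\to N[G']$. Let
\[
U=\{Y\in\mathcal P(\kappa)^{\bfV[G]}:\kappa\in j(Y)\}.
\]
The forcing for $g'*G'$ adds no $\Upsilon$-sequences to $\bfV[G]$. So $U\in\bfV[G]$, and it is a measure there. If $F_\xi$ is $U$-null, then $j(F_\xi)(\{\kappa\},j(e))=0$ for all $e$. So $\kappa$ was added at step $\xi+1$, and $\kappa\in j(B_\xi)$. Thus $U$ is good.

1) For $\nu<\kappa$ let $\varphi(\nu)$ be the interpretation of the second entry of $\ell(\nu)$ by $g\res(\nu+1)$, whenever this is a subset of $\mathcal P(\nu)$. Then $j(\varphi)(\kappa)=\mathcal X$. So for $Y\subseteq\kappa$ we have $Y\in\mathcal X$ iff $\{\nu:Y\cap\nu\in\varphi(\nu)\}\in U$. Therefore $[\varphi]_U=\mathcal X$.

2) We add a task to each successor step. In $\bfV$ fix $\psi:\kappa\to V_\kappa$ taking each value unboundedly often. In $\bfV[G]$ put
\[
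C_\xi(\nu)=\psi(\min(B_\xi\setminus(\nu+1))).
\]
The forcing $\bbC^*=\Col(\chi^+,{<}j(\kappa))^N$ is closed under increasing $\chi$-sequences. We choose an increasing sequence $\langle c_\xi:\xi<\chi\rangle$ in it.

In $\bfV[G_\xi]$ there are at most $\chi$ functions $I$ assigning to each inaccessible $\nu<\kappa$ a maximal antichain $I(\nu)\in V_\kappa$ of $\bbC(\nu,\kappa)$. For each of them fix a $\bbP^\kappa_\xi$-name $\dot I$ forced to be such a function. We require $q'$ also to decide every $j(\dot I)(\kappa)$. This is possible because $\bbP'_{j(\xi)}$ is ${<}j(\kappa)$-closed in $N$.

Choose $c_\xi\in\bbC^*$ above all earlier $c_\eta$ and above a member of each of the decided antichains. After forming $q_{\xi+1}$ as before, apply \ref{add}(2) in $N$ with $Y=j(\psi)^{-1}\{c_\xi\}$. This extends $q_{\xi+1}$ within $\bbP'_{j(\xi+1)}$ so that the first element of $j(B_\xi)$ above $\kappa$ lies in $Y$. Consequently $j(C_\xi)(\kappa)=c_\xi$.

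The sequence $\langle[C_\xi]_U:\xi<\chi\rangle$ belongs to $\bfV[G]$ and is increasing. By \ref{arith}(3), every maximal antichain $[I]_U$ in the ultrapower was considered at some step $\xi$, and then $[C_\xi]_U$ extends one of its members. So the sequence generates a guiding generic.
\end{proof}

\subsection{Deducing the theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Form $\bfV[G]$ as in \S\ref{smeas}. A sequence of fewer than $\kappa$ measures can be coded by a subset of $\mathcal P(\kappa)$. So by \ref{good}(1) we can choose good measures $\langle U_k:k<\theta\rangle$ increasing in the Mitchell order. Let $D$ be their intersection. By \ref{univ}, $\Univ(D,\lambda)$ holds for every $\lambda\in(\kappa,\cf(\chi))$.

Force with the corresponding Magidor forcing. It is $\kappa^+$-c.c.\ of size $2^\kappa$, so it preserves cofinalities above $\kappa$ and the values $2^\delta$ for $\delta\ge\kappa$. Together with \ref{magfact} and \ref{arith}, this gives (a) and the preservation of cardinals.

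By \ref{mag} and \ref{transfer} there is a universal graph in every $\lambda\in(\kappa,\cf(\chi))$. Fact \ref{special} covers $\lambda=\kappa$, and Claim \ref{zfc} excludes $\cf(\chi)\le\lambda<\chi$. This proves (b). If $\chi$ is regular, then $2^{<\lambda}=\lambda$ for all $\lambda\ge\chi$ by \ref{arith}(2), and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\chi=\kappa^{+n}$ and form $\bfV[G]$. Take $U$ and a guiding generic $K$ from \ref{good}(2). By \ref{arith}(2) and \ref{univ}, the following hold in $\bfV[G]$ for $\nu=\kappa$:
\begin{enumerate}[label=(\roman*)]
\item $\nu$ is inaccessible, $2^{\nu^{+m}}=\nu^{+n}$ for $m<n$, and $2^{\nu^{+n}}=\nu^{+n+1}$;
\item $\Univ_0(\nu,\nu^{+m})$ holds for $0<m<n$.
\end{enumerate}
The model $N[G']$ in the proof of \ref{good} has the same subsets of $\Upsilon$ as $\bfV[G]$. So it too satisfies (i) and (ii) for $\nu=\kappa$. Hence the set $A_*$ of those $\nu<\kappa$ which satisfy (i) and (ii) belongs to $U$. Force with $\bbR_K$, using this $A_*$. Then $\kappa$ becomes $\aleph_\omega$.

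Above $\kappa$ we argue as for Theorem \ref{A}, with Claim \ref{col} in place of Claim \ref{mag}. It applies to every $\lambda\in(\kappa,\chi)$ because $\chi$ is regular. So $2^{\aleph_\omega}=\aleph_{\omega+n}$, and there is a universal graph in every $\lambda>\aleph_\omega$.

Let $\nu=\nu_l$ be a point of the generic sequence. By \ref{colfact}, the subsets of $\nu^{+n}$ in the final model are those of an extension of $\bfV[G]$ by a $\nu$-c.c.\ forcing of size $\nu$. By (ii) and Observation \ref{small}, there is a universal graph in $\nu^{+m}$ for $0<m<n$. By (i) and a count of names, $2^{<\lambda}=\lambda$ for $\lambda\in\{\nu,\nu^{+n},\nu^{+n+1}\}$, so Fact \ref{special} covers these three cardinals.

This accounts for all uncountable cardinals below $\aleph_\omega$, and it shows that $\aleph_\omega$ is a strong limit. Fact \ref{special} then covers $\aleph_\omega$ as well as $\aleph_0$.
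\end{proof}

\end{document}
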